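\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\ORD}{\mathrm{ORD}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fW}{\mathfrak W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1.}\ \it}{\par\medskip}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\dashv$\par\medskip}
\newcommand{\sect}[2]{\section*{Section #1\quad #2}}
\begin{document}

\begin{center}{\Large THE WEAK GENERICITY CONJECTURE}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

Assuming that $0^\#$ exists, Friedman [94] refuted the Genericity Conjecture of
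Beller-Jensen-Welch [82]: there is a real $R$ with $0^\#\notin L[R]$ which is not
generic over $L$. He left open the following weakening of the conjecture.
\[
\text{If $R\subseteq\omega$, $R\notin L$ and $0^\#\notin L[R]$, then $R$ is generic
over an inner model omitting $R$.}\tag{$*$}
\]
We keep his setting. Thus we work in G\"odel-Bernays class theory, we assume that
$0^\#$ exists, and ``generic'' has the following meaning.

\medskip\noindent{\bf Definition.} Let $M\subseteq W$ be inner models. $W$ is a
{\it generic extension} of $M$ if $W=M[G]$, where for some forcing $P\subseteq M$:
\begin{itemize}
\item[(a)] $\la M,P\ra$ is amenable and defines the forcing relation of $P$ for
$\Delta_0$ sentences;
\item[(b)] $G$ is a filter on $P$ meeting each dense class definable over $\la M,P\ra$.
\end{itemize}
The extension is {\it tame} if in addition $P$ forces ZFC, with predicates for
$M,P,G$ allowed in the schemes. A set $x$ is {\it generic} over $M$ if it lies in
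a generic extension of $M$, and {\it strictly generic} if $M[x]$ is such an extension.

\begin{claim}{Theorem A} Suppose that $R\subseteq\omega$ and $0^\#\notin L[R]$.
Then there is an inner model $M$ such that:
\begin{itemize}
\item[(a)] $M$ is a generic extension of $L$, with the same reals and the same
cofinalities as $L$;
\item[(b)] $M[R]$ is a tame generic extension of $M$.
\end{itemize}
In particular $(*)$ is true, even with ``strictly generic'' in place of ``generic''.
\end{claim}

So the original conjecture becomes true if two steps of forcing are allowed, and by
Friedman's theorem the number two is optimal. It follows that genericity is not
transitive. The classes in Theorem A are definable in $L[R^\#]$, so no class
existence assumption is involved.

One may then ask whether the hypothesis $0^\#\notin L[R]$ is needed. Whether $0^\#$
is generic over an inner model omitting it is among the problems of Friedman [10];
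for tame forcing it is described as open by Taranovsky, as quoted in Dowd [22].
Write $\Sat\mathfrak A$ for the satisfaction relation of the structure $\mathfrak A$.

\begin{claim}{Theorem B} Suppose that $X\subseteq\ORD$, $0^\#\in L[X]$ and
$\Sat\la L[X],X\ra$ exists as a class. Then $L[X]$ is a tame generic extension of
an inner model $M$ satisfying (a) of Theorem A.
\end{claim}

Thus tame class forcing can add $0^\#$. In Kelley-Morse theory with global choice,
Theorem B applies to $V$ itself, whatever large cardinals there may be. In ZFC it
applies to $L[0^\#]$ provided that $0^{\#\#}$ exists. For countable models the
satisfaction class can be dispensed with.

\begin{claim}{Theorem C} Every countable transitive model $W$ of ZFC $+$ ``$0^\#$
exists'' is the universe of sets of a model of G\"odel-Bernays class theory in which
$W$ is a generic extension of an inner model $M$ satisfying (a) of Theorem A.
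\end{claim}

The theorems rest on a principle which is made precise in Section B.

\medskip\noindent{\bf Fact.} Let $M$ be a suitable reverse Easton extension of $L$
and let $W\supseteq M$. If the forcing {\it of $M$} for adding a Cohen class has a
generic {\it over $W$}, and satisfaction for $W$ is available, then $W$ is a generic
extension of $M$.\medskip

The closest earlier results are these. Friedman [95] remarks that the particular
non-generic real of Friedman [94] is strictly generic over some $L[S]$ omitting it.
Friedman [12] shows that $V$ is generic over its stable core; but the stable core
defines the strong limit cardinals of $V$ (see Friedman-Gitman-M\"uller [19]), and so
contains $0^\#$. Stanley [98] obtains $0^\#$ by class forcing in a weaker,
``invisible'' sense; see also Stanley [03]. Stanley [97] shows that the analogue of
$(*)$ fails over the minimal model of ZF, where $0^\#$ does not exist.

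Several ideas are borrowed. Conditions are infinitary propositional formulas, as in
Woodin's extender algebra and in Friedman [12]. Tags and retagging come from
Steel [78]. The dichotomy in Lemma 3 was suggested by Kumabe-Slaman forcing
(Shore-Slaman [99]), and the use of $\omega$ iterations of the power set by the work
of Anderson [08] and of Reimann and Slaman on relative genericity and randomness.
The method of building reverse Easton generics along indiscernibles is that of
Friedman [94], [00].

\medskip\noindent{\bf Conventions.} Inner models satisfy ZFC, and
$N_\alpha=N\cap V_\alpha$. An inner model with amenable predicates satisfies ZFC in
the expanded language. If the satisfaction class of such a structure exists, then a
CUB class of its rank initial segments are elementary in it, and so the satisfaction
class is again amenable. If $i<j$ are Silver indiscernibles for $L[R]$, then
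$\pi_{ij}:L[R]\to L[R]$ is the elementary embedding which fixes the indiscernibles
below $i$ and maps those $\ge i$ onto those $\ge j$. These embeddings commute.
We use two standard facts about them.
\begin{itemize}
\item[(I1)] If $\lambda$ is a limit of indiscernibles, then each set in $L[R]$ is in
the range of $\pi_{i\lambda}$ for all sufficiently large $i<\lambda$.
\item[(I2)] If $i<j<k$ are consecutive indiscernibles, then $L_k[R]$ is a countable
union of sets which belong to $L[R]$ and have cardinality $i$ there.
\end{itemize}

\sect{A}{Tags and Retagging.}

Our forcing $P$ will consist of propositions about a class of ordinals. Which
propositions count as consistent is decided by a generic sequence of promises, called
tags. We show that a formula about $P$ is sensitive to the tags only up to a finite
level. A tag of higher level can then be used to diagonalize against the formula.

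In this section $N$ is an inner model, $\kappa$ is inaccessible in $N$, and
$A\in N$ is a subset of $N_\kappa$. Working in $N$, let
$\theta=|V_{\kappa+\omega+\omega}|^+$. Take an elementary submodel of $H(\theta)$ of
size $\kappa$ which includes $N_\kappa\cup\{\kappa,A\}$ and is closed under sequences
of length $<\kappa$, and let $\bar N$ be its transitive collapse. Fix in $N$ a
bijection $e:\kappa\to\bar N$ with $e(0)=\kappa$, and let
$E=\{(\xi,\eta)\mid e(\xi)\in e(\eta)\}$.

A {\it proposition} is a formula in $N_\kappa$ built from variables $v_\xi$,
$\xi<\kappa$, by negations and conjunctions of arbitrary sets of formulas. The empty
conjunction is $\top$. A proposition is {\it below} $\alpha$ if its variables have
indices less than $\alpha$. A set of ordinals $z$ is viewed as the valuation which
makes $v_\xi$ true iff $\xi\in z$.

Define in $\bar N$:
\[
B_0=\text{the set of propositions},\qquad
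B_{n+1}=B_n\cup\{\neg b,\Diamond_\alpha b\mid b\in B_n,\ \alpha<\kappa\}
\cup\{\textstyle\bigwedge S\mid S\subseteq B_n\}.
\]
The elements of $B=\bigcup_nB_n$ are {\it tags}, and the {\it level} of $b$ is the
least $n$ with $b\in B_n$. A {\it frame} is a family $\ZZ$ of subsets of $\kappa$
closed under initial segments. For $z\in\ZZ$ define $z\models b$ in the obvious way,
with the clause
\[
z\models\Diamond_\alpha b\iff y\models b\text{ for some $y\in\ZZ$ such that }
y\cap\alpha=z\cap\alpha .
\]

A {\it string} is an element of $T_\kappa=(\kappa^{<\kappa})^N$. An entry $\xi$ of a
string is read as the pair $e(\xi)$ if $e(\xi)\in\kappa\times B$, and as $(0,\top)$
otherwise. All our notions depend only on the resulting sequence of pairs. By the
closure of $\bar N$, the sequences which arise are exactly the sequences in $\bar N$
of length $<\kappa$ from $\kappa\times B$. So we write strings as
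$s=\la(\beta_\eta,b_\eta)\mid\eta<\ell\ra$, and we put $\alpha(s)=\sup_\eta\beta_\eta$.

Say that $z\in\ZZ$ {\it uses} the entry $\eta$ of $s$ if $z$ meets the interval
$[\alpha(s\res\eta),\beta_\eta)$. Say that $z$ {\it obeys} $s$ if
$z\subseteq\alpha(s)$ and $z\cap\beta_\eta\models b_\eta$ whenever $z$ uses the entry
$\eta$. The following are immediate.
\begin{itemize}
\item[(1)] Let $s\subseteq t$. If $z$ obeys $s$ then $z$ obeys $t$. If $y$ obeys $t$
then $y\cap\alpha(s)$ obeys $s$.
\item[(2)] Let $\alpha=\alpha(s)\le\beta$, $y\in\ZZ$ and $y\subseteq\beta$. Then $y$
obeys $s\cat(\beta,b)$ iff $y\cap\alpha$ obeys $s$ and either $y\subseteq\alpha$ or
$y\models b$.
\end{itemize}

A tag $b$ is {\it possible} for $s$ if in some set-generic extension of $V$ there are
a frame $\ZZ$ and a $z\in\ZZ$ which obeys $s$ and satisfies $b$.

This relation belongs to $\bar N$ and is defined there by the same words. Indeed, the
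witnesses $(\ZZ,z)$ correspond to the models of a sentence of
$\mathcal L_{\infty\omega}$ in $\bar N$, whose language has one constant and a unary
predicate for each $v_\xi$. After this sentence is collapsed to be countable, the
existence of a model is a $\Sigma^1_1$ assertion, by the L\"owenheim-Skolem theorem.
It is therefore absolute between the resulting extension of $\bar N$ and any larger
model.

Write $s\sim_ns'$ if $\alpha(s)=\alpha(s')$ and the same elements of $B_n$ are
possible for $s$ and for $s'$. Let
\[
\chi_n(t)=\bigwedge\{\neg b\mid b\in B_n,\ b\text{ is not possible for }t\}\in B_{n+2}.
\]
In any frame, each $y$ which obeys $t$ satisfies $\chi_n(t)$. Conversely, if
$y\models\chi_n(t)$ then each $b\in B_n$ true of $y$ is possible for $t$. In
particular $y\subseteq\alpha(t)$, as $v_\xi$ is not possible for $t$ when
$\xi\ge\alpha(t)$.

\begin{claim}{Lemma 1} Suppose that $s\sim_{n+4}s'$ and $t\supseteq s$. Let
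$t'=s'\cat(\alpha(t),\chi_n(t))$. Then $t'\sim_nt$.
\end{claim}
\begin{pf} Let $\alpha=\alpha(s)$. Clearly $\alpha(t')=\alpha(t)$. Fix $b\in B_n$.

Suppose that $y$ obeys $t'$ and satisfies $b$. If $y\subseteq\alpha$ then $y$ obeys
$s'$. So $b$ is possible for $s'$, hence for $s$, hence by (1) for $t$. Otherwise
$y\models\chi_n(t)$ by (2), and again $b$ is possible for $t$.

Suppose that $y$ obeys $t$ and satisfies $b$. Then $y\cap\alpha$ obeys $s$ and
satisfies $\Diamond_\alpha(b\wedge\chi_n(t))$. This tag is in $B_{n+4}$, so it is
possible for $s'$. Thus in some frame there is $y'\models b\wedge\chi_n(t)$ such that
$y'\cap\alpha$ obeys $s'$. As $y'\subseteq\alpha(t)$, (2) shows that $y'$ obeys $t'$.
So $b$ is possible for $t'$.
\end{pf}

Let $P_s$ be the set of propositions possible for $s$. By (1), if $s\subseteq t$ then
$P_s\subseteq P_t$, and $P_s,P_t$ contain the same propositions below $\alpha(s)$.

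Consider first-order sentences about $\la N_\kappa,\in,A,\dot P\ra$, where $\dot P$ is
a new unary predicate. They may have parameters from $N_\kappa$ and are built using
$\neg,\wedge,\exists$. Define $s\Vdash\phi$ in $\bar N$ by recursion:
\begin{itemize}
\item[] $s\Vdash\dot P(a)$ iff $a\in P_s$, and any other atomic sentence is forced
iff it is true;
\item[] $s\Vdash\phi\wedge\phi'$ iff $s$ forces both $\phi$ and $\phi'$;
\item[] $s\Vdash\exists x\,\phi(x)$ iff $s\Vdash\phi(a)$ for some $a\in N_\kappa$;
\item[] $s\Vdash\neg\phi$ iff no $t\supseteq s$ forces $\phi$.
\end{itemize}
Whatever is forced by $s$ is forced by its extensions.

\begin{claim}{Lemma 2} If $\phi$ has at most $m$ negation signs and $s\sim_{4m}s'$,
then $s\Vdash\phi$ iff $s'\Vdash\phi$.
\end{claim}
\begin{pf} By induction on $\phi$. As $s\sim_0s'$ implies $P_s=P_{s'}$, only negation
needs comment. Suppose that $\phi$ has at most $m$ negation signs, $s\sim_{4m+4}s'$
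and $t\supseteq s$ forces $\phi$. Lemma 1 gives $t'\supseteq s'$ with
$t'\sim_{4m}t$, and $t'\Vdash\phi$ by induction. The converse is symmetric.
\end{pf}

A proposition $p$ below $\alpha(s)$ {\it settles} the formula $\phi(x)$ {\it at} $s$ if
either
\begin{itemize}
\item[(i)] $s\Vdash\phi(p)$, or
\item[(ii)] there are no $t\supseteq s$ and $q$ below $\alpha(t)$ such that
$t\Vdash\phi(q)$ and $p\wedge q\in P_t$.
\end{itemize}
In that case $p$ also settles $\phi$ at each extension of $s$. The point of the next
lemma is that the frame is arbitrary. It need not be generic over $N$ in any sense.

\begin{claim}{Lemma 3} Let $\ZZ$ be a frame such that $z\cup\{\xi\}\in\ZZ$ whenever
$z\in\ZZ$ and $\xi<\kappa$. Suppose that $s$ is a string, $z\in\ZZ$,
$z\subseteq\alpha(s)$, and $\phi(x)$ has at most $m$ negation signs. Then there are
$\beta\ge\alpha(s)$, $b\in B_{4m+6}$, $y\in\ZZ$ and a proposition $p$ such that
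\[
y\subseteq\beta,\qquad y\cap\alpha(s)=z,\qquad y\models b,\qquad y\models p,
\]
and $p$ settles $\phi$ at $s\cat(\beta,b)$.
\end{claim}
\begin{pf} Let $\alpha=\alpha(s)$ and $n=4m$. Call $(t,q)$ a candidate if
$t\supseteq s$, $q$ is a proposition below $\alpha(t)$, and $t\Vdash\phi(q)$. Form in
$\bar N$ the tag
\[
\psi=\bigwedge\{\neg\Diamond_\alpha(q\wedge\chi_n(t))\mid(t,q)\text{ is a candidate}\}
\in B_{n+6}.
\]
In a given frame, whether a set satisfies $\psi$ depends only on its intersection
with $\alpha$.

First suppose that $z\not\models\psi$. Choose a candidate $(t,q)$ and $y\in\ZZ$ with
$y\cap\alpha=z$ and $y\models q\wedge\chi_n(t)$. Put $\beta=\alpha(t)$,
$b=\chi_n(t)$ and $p=q$. Then $y\subseteq\beta$. Lemma 1, with $s'=s$, gives
$s\cat(\beta,b)\sim_nt$. So $s\cat(\beta,b)\Vdash\phi(p)$ by Lemma 2, and (i) holds.

Now suppose that $z\models\psi$. Put $\beta=\alpha+1$, $b=\psi$, $y=z\cup\{\alpha\}$
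and $p=v_\alpha$. Then $y\models b$ and $y\models p$. We check (ii) for
$s^*=s\cat(\beta,b)$. If $t\supseteq s^*$ and $q$ violate it, then $(t,q)$ is a
candidate, and in some frame there is $x$ which obeys $t$ and satisfies
$v_\alpha\wedge q$. Since $\alpha\in x$, the last entry of $s^*$ is used by $x$. So
$x\cap(\alpha+1)\models\psi$. But $x\models q\wedge\chi_n(t)$, so
$x\cap(\alpha+1)\models\Diamond_\alpha(q\wedge\chi_n(t))$. This contradicts the
definition of $\psi$.
\end{pf}

\sect{B}{From a Cohen Class to a Generic Class.}

Let $\PP$ be the Easton support iteration, defined in $L$, which at each inaccessible
$\lambda$ adds Cohen functions from $\lambda$ to $\lambda$, using conditions of size
$<\lambda$. We add $\lambda^+$ functions at stage $\lambda$ in Section C, and one
function in Section D. In either case it is standard that $\PP$ has a definable forcing
relation, preserves ZFC and cofinalities, and adds no reals (Friedman [00]).
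For Mahlo $\kappa$, the forcing $\PP_{<\kappa}=\PP\cap L_\kappa$ is $\kappa$-cc and
keeps $\kappa$ inaccessible. The rest of the iteration is ${<}\kappa$-closed, and
after stage $\kappa$ it is ${\le}\kappa$-closed.

Let $C$ be the class of Silver indiscernibles for $L$, or for some $L[R]$. Suppose
that $H\subseteq\PP$ and that $H_{<\kappa}=H\cap L_\kappa$ is $\PP_{<\kappa}$-generic
over $L$ for each $\kappa\in C$. Put $M=L[H]$. As $L_\kappa\prec L$ for $\kappa\in C$,
the class $H$ meets all $L$-definable dense classes. So $M$ satisfies (a) of Theorem A.

For $\kappa\in C$ apply Section A to $N=L[H_{<\kappa}]$ and $A=H_{<\kappa}$, noting
that $N_\kappa=M_\kappa$. Take the least $(\bar N,e)$ in the canonical wellordering of
$N$, and write $E_\kappa$ for the resulting relation. For $i<j$ in $C$ the map
$\pi_{ij}\res L$ lifts to an embedding $L[H_{<i}]\to L[H_{<j}]$, which is the
identity on $M_i$ and sends $E_i$ to $E_j$. So the structures
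$\fM_\kappa=\la M_\kappa,H_{<\kappa},E_\kappa\ra$ form an elementary chain. Let
$\fM=\la M,H,E\ra$ be its union.

Identify tags with their codes under $e$. The map $e^{-1}\res M_\kappa$ is definable
over $\fM_\kappa$ by $\in$-recursion, and so is the map taking a string to the code of
its sequence of pairs. Hence the syntax of tags, $\alpha(s)$, $P_s$, $\Vdash$ and
``settles'' are definable over $\fM_\kappa$, uniformly in $\kappa$. We interpret these
definitions over $\fM$. By elementarity the resulting notions extend the local ones and
have the same first-order properties. The strings now form the class $T$ of all
sequences of ordinals in $M$.

Let $W\supseteq M$ be an inner model with an amenable wellordering of length $\ORD$.
Put $\fW=\la W,M,H,E\ra$ and let $\fW_\kappa$ be its restriction to $W_\kappa$. For the
rest of the section we assume:
\begin{itemize}
\item[$(\dagger)$] $K:\ORD\to\ORD$ has all its initial segments in $T$, and each dense
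subclass of $T$ which is definable over $\fW$ contains one of them.
\end{itemize}
Define $P=\bigcup\{P_s\mid s\subseteq K\}$, and for propositions $p,q$ let $p\le q$
iff $p\wedge\neg q\notin P$.

\begin{claim}{Lemma 4} (a) $\la M,H,P\ra$ is amenable. A sentence holds in it iff it
is forced by an initial segment of $K$. In particular $\Sat\la M,H,P\ra$ exists.

(b) $\le$ is a preordering, and the forcing relation of $P$ for $\Delta_0$ sentences is
definable over $\la M,P\ra$.
\end{claim}
\begin{pf} (a) Given $\gamma$, use $(\dagger)$ to choose $s\subseteq K$ with
$\alpha(s)\ge\gamma$. The propositions in $M_\gamma$ are below $\alpha(s)$, so
$P\cap M_\gamma=P_s\cap M_\gamma\in M$. By $(\dagger)$, each sentence or its negation
is forced by an initial segment of $K$. The second assertion follows by induction on
sentences.

(b) With $\gamma$ and $s$ as above, a proposition in $M_\gamma$ belongs to $P$ iff it is
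true under one of a fixed collection of valuations, namely those which obey $s$ in
some frame (at a fixed large $\kappa\in C$). Hence, modulo the equivalence induced by
$\le$, the propositions form a Boolean algebra. Its nonzero elements are those of $P$,
and $\bigwedge S$ is the infimum of $S$ for each set $S\in M$ of propositions. The
usual recursion for the Boolean value $\|\vartheta\|$ of a $\Delta_0$ sentence
$\vartheta$ involves only set-indexed infima and suprema. So it can be carried out in
$M$, on the propositions themselves. Then $p$ forces $\vartheta$ iff
$p\le\|\vartheta\|$.
\end{pf}

As usual, (b) yields the Definability and Truth Lemmas for all formulas, where
predicates for $M,H,P$ and the generic may be included; see
Holy-Krapf-L\"ucke-Njegomir-Schlicht [16].

To build a generic we treat the sets of ordinals of $W$ as a frame. For each
$n<\omega$, the relation $y\models b$ for $b$ of level $\le n$ is first-order over
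$\fW$. For $\kappa\in C$, the same definition over $\fW_\kappa$ gives truth in the
frame $\ZZ_\kappa$ of bounded subsets of $\kappa$ belonging to $W$.

An {\it $n$-position} is a pair $(s,z)$, with $s\subseteq K$ and $z\in W$, such that
$z$ uses only entries whose tags have level $\le n$, and $z$ obeys $s$. If $\Sat\fW$
exists then truth is defined for all tags at once. In that case, and only then, we also
allow $n=\omega$. We have:
\begin{itemize}
\item[(3)] If $(s,z)$ is a position and $z$ satisfies the proposition $p$, then $p\in P$.
\end{itemize}
Indeed, choose $\kappa\in C$ with $s,z,p\in W_\kappa$ such that $\fW_\kappa$ and $\fW$
agree on the truth of tags of level $\le n$. Then $z$ obeys $s$ in $\ZZ_\kappa$, so
$p\in P_s$.

A position $(t,y)$ {\it extends} $(s,z)$ if $t\supseteq s$ and $y\cap\alpha(s)=z$.
There are two kinds of {\it task}.
\begin{itemize}
\item[] A formula $\phi(x)$ with parameters from $M$ and $m$ negation signs is a task
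of level $4m+6$. The position $(s,z)$ {\it fulfils} it if some $p$ true of $z$ settles
$\phi$ at $s$.
\item[] A pair $(\mu,x)\in W$ with $x\subseteq\mu\in\ORD$ is a task of level $0$. The
position $(s,z)$ {\it fulfils} it if for some $\alpha$ we have
$\alpha+\mu\le\alpha(s)$ and $x=\{\xi<\mu\mid\alpha+\xi\in z\}$.
\end{itemize}
A task fulfilled by a position is fulfilled by all its extensions.

\begin{claim}{Lemma 5} For each $\gamma$, every $n$-position extends to an
$n$-position which fulfils all the tasks in $W_\gamma$ of level $\le n$.
\end{claim}
\begin{pf} First consider an $n$-position $(s,z)$ and a single task $\phi$. For fixed
$m$, Lemma 3 for the frame $\ZZ_\kappa$ is a first-order statement about $\fW_\kappa$.
It is true for all $\kappa\in C$, so by reflection it is true in $\fW$. Let $D$ consist
of the strings $r\cat(\beta,b)$, where $r\supseteq s$ and there are $y,p$ such that
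$\beta,b,y,p$ satisfy the conclusion of Lemma 3 for $r,z,\phi$. Then $D$ is definable
over $\fW$ and is dense among the extensions of $s$. By $(\dagger)$ some
$t=r\cat(\beta,b)\in D$ is an initial segment of $K$. Let $y$ be a witness. By (1) and
(2), $y$ obeys $t$, and beyond $s$ it uses at most the last entry of $t$. So $(t,y)$ is
an $n$-position extending $(s,z)$ and fulfilling $\phi$.

For a task $(\mu,x)$ argue in the same way, with $\beta=\alpha(r)+\mu$, $b=\top$ and
$y=z\cup\{\alpha(r)+\xi\mid\xi\in x\}$.

Now fulfil the given tasks one after another, always taking the least suitable
extension, and take unions at limit stages. This recursion is definable over $\fW$ from
amenable predicates: $K$, the wellordering and, if $n=\omega$, $\Sat\fW$. So the unions
belong to $W$. They are $n$-positions, because each entry of a union of strings already
occurs in one of those strings.
\end{pf}

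\begin{claim}{Lemma 6} Suppose that $Z\subseteq\ORD$ and each task is fulfilled by a
position of the form $(s,Z\cap\alpha(s))$. Let $G$ be the class of propositions true of
$Z$. Then $G$ is $P$-generic over $\la M,H,P\ra$ and $M[G]=W$.
\end{claim}
\begin{pf} Tasks of the second kind ensure that there are such positions with
$\alpha(s)$ arbitrarily large. So all initial segments of $Z$ lie in $W$, and
$G\subseteq P$ by (3). Clearly $G$ is closed under conjunction. If $p\in G$ and
$q\notin G$ then $p\wedge\neg q\in G\subseteq P$, so $p\not\le q$. Thus $G$ is a filter.

Let $\phi(x)$ define a dense $D\subseteq P$ over $\la M,H,P\ra$. By hypothesis some
$p\in G$ settles $\phi$ at some $s\subseteq K$. We claim that $p\in D$. Choose $q\in D$
with $q\le p$, so that $p\wedge q\in P$. By Lemma 4(a), for all sufficiently long
$t\subseteq K$ we have that $t\Vdash\phi(q)$, $q$ is below $\alpha(t)$ and
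$p\wedge q\in P_t$. So (ii) fails. Hence $s\Vdash\phi(p)$, and $p\in D$.

The value of a name depends only on the name and an initial segment of $Z$, so
$M[G]\subseteq W$. Conversely let $w\in W$. List the transitive closure of $\{w\}$ in
$W$ as $\la w_\xi\mid\xi\le\nu\ra$, so that $w_\eta\in w_\xi$ implies $\eta<\xi$. Then
$w=w_\nu$. By a task of the second kind there is $\alpha$ such that for
$\eta<\xi\le\nu$,
\[
w_\eta\in w_\xi\iff\alpha+\nu\cdot\xi+\eta\in Z .
\]
In $M$ define names
$\tau_\xi=\{(\tau_\eta,v_{\alpha+\nu\cdot\xi+\eta})\mid\eta<\xi\}$, omitting any pair
whose variable is not in $P$. By induction $\tau_\xi^G=w_\xi$. So $w\in M[G]$.
\end{pf}

\begin{claim}{Lemma 7} If $(\dagger)$ holds and $\Sat\fW$ exists, then $W$ is a tame
generic extension of $M$.
\end{claim}
\begin{pf} Continue the recursion of Lemma 5, with $n=\omega$, through all the tasks,
starting from the empty position. The union $Z$ of the second coordinates satisfies the
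hypothesis of Lemma 6. So by Lemmas 4 and 6, $W=M[G]$ is a generic extension of $M$.

It remains to arrange tameness. Let $\la\vartheta_k\mid k<\omega\ra$ list the axioms of
ZFC for $\la W,M,H,P,G\ra$. This structure is amenable, so each $\vartheta_k$ is true
and is forced by an element of $G$. The forcing relation of $P$ for all sentences is
definable from the $M$-amenable class $\Sat\la M,H,P\ra$. So we can choose $\gamma$ such
that each $\vartheta_k$ is forced by an element of $G\cap M_\gamma$, and
\[
q=\bigwedge_{k<\omega}\ \bigvee\{p\in P\cap M_\gamma\mid p\text{ forces }\vartheta_k\}
\]
belongs to $M$. It is true of $Z$, so $q\in G$, and it forces every $\vartheta_k$.
Replace $P$ by $\{p\mid p\wedge q\in P\}$, which is equivalent to the part of $P$
below $q$.
\end{pf}

\sect{C}{Reals which do not Construct $0^\#$.}

Fix a real $R$ with $0^\#\notin L[R]$. We shall obtain $(\dagger)$ by forcing over
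$L[R]$ with the iteration $\PP$ {\it as defined in $L$}. This forcing need not be
closed in $L[R]$, and covering takes the place of closure. We use the following
theorems.
\begin{itemize}
\item[] (Jensen; see Mitchell [10].) If $x$ is a real and $x^\#$ does not exist, then
each uncountable set of ordinals is contained in a set in $L[x]$ of the same
cardinality.
\item[] (Magidor [90].) If $0^\#$ does not exist, then each set of ordinals closed under
the primitive recursive set functions is a countable union of constructible sets.
\end{itemize}
Inside $L[R]$ both apply to $L$. The next two lemmas are known. Lemma 9 is a form of
the strong covering property of Shelah and Carlson.

\begin{claim}{Lemma 8} $R^\#$ exists, and $(i^+)^L=(i^+)^{L[R]}$ for each Silver
indiscernible $i$ for $L[R]$.
\end{claim}
\begin{pf} The true $\aleph_\omega$ is regular in $L$. By covering inside $L[R]$ it is
regular in $L[R]$. So covering fails between $L[R]$ and $V$, and $R^\#$ exists.

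By indiscernibility it suffices to treat the case where $i$ is the true $\aleph_2$. Let
$\nu=(i^+)^L$. As $0^\#$ exists, $\nu$ has cofinality $\omega$ in $V$, so its cofinality
in $L[R]$ is not $i$. That cofinality is not less than $i$ either, by covering inside
$L[R]$. So $\nu$ is a cardinal of $L[R]$.
\end{pf}

Let $C$ be the class of Silver indiscernibles for $L[R]$. For $i\in C$ the notation
$i^+$ now refers to both $L$ and $L[R]$.

\begin{claim}{Lemma 9} Let $i\in C$, and let $\la a_\xi\mid\xi<i\ra\in L[R]$ be an
increasing sequence of constructible sets of ordinals, each closed under the primitive
recursive set functions. Then $a=\bigcup_\xi a_\xi$ is constructible.
\end{claim}
\begin{pf} Work in $L[R]$. By Magidor's theorem $a=\bigcup_ny_n$ with $y_n\in L$. By
Jensen's theorem there is a constructible family $Y$ of sets of ordinals, of size
$\le\aleph_1$, which contains each $y_n$. There is likewise a constructible $b$ of size
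$\le\aleph_1$ which meets $y\setminus a$ for each $y\in Y$ with $y\not\subseteq a$.
As $i$ is regular, $b\cap a=b\cap a_\xi$ for some $\xi$. So $b\setminus a\in L$, and
$a=\bigcup\{y\in Y\mid y\cap(b\setminus a)=\emptyset\}\in L$.
\end{pf}

In this section the forcing $\QQ_\lambda$ at stage $\lambda$ of $\PP$ consists of the
partial functions from $\lambda^+\times\lambda$ to $\lambda$ of size $<\lambda$. We
identify its generic with a total function, which has $\lambda^+$ {\it columns}.

Let $i\in C$. In the extension of $L$ by $\PP_{<i}$ we have $i^{<i}=i$. So by the
Engelking-Kar\l owicz theorem there are $i$ total functions such that each condition of
$\QQ_i$ is contained in one of them. Since $\PP_{<i}$ has size $i$, a dense subset of
$\PP_{\le i}$ is, in $L$, a union of $i$ sets of pairwise compatible conditions. Hence
$\PP_{\le i}$ is $i^+$-cc in $L[R]$ as well as in $L$.

\begin{claim}{Lemma 10} Let $i\in C$ and let $g$ be $\PP_{\le i}$-generic over $L[R]$.
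Suppose that $\TT\in L[g]$ is a forcing which is ${\le}i$-closed in $L[g]$. Then in
$L[R][g]$ the intersection of $i$ dense open subsets of $\TT$ is dense.
\end{claim}
\begin{pf} We may assume that the underlying set of $\TT$ is an ordinal $\delta$. Let
$u\in\TT$ and let $\la D_\xi\mid\xi<i\ra\in L[R][g]$ be dense open sets. Choose
$f\in L[R][g]$ such that $f(\xi,t)$ is an extension of $t$ in $D_\xi$.

By the chain condition there is $F\in L[R]$ which assigns to each $t<\delta$ a set of
size $\le i$ containing all the $f(\xi,t)$. Also $i^{<i}=i$ in $L[g]$. So by the chain
condition there is a function in $L$ which assigns to each constructible
$b\subseteq\delta$ of size $\le i$ a set $b^*\subseteq\delta$ of size $\le i$, containing
a lower bound for every descending sequence from $b$ of length $<i$ in $L[g]$.

Using covering, build in $L[R]$ an increasing sequence $\la a_\xi\mid\xi<i\ra$ of
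constructible sets of ordinals of size $i$, closed under the primitive recursive set
functions, such that $u\in a_0$ and
\[
a_{\xi+1}\supseteq(a_\xi\cap\delta)^*\cup\bigcup\{F(t)\mid t\in a_\xi\cap\delta\}.
\]
By Lemma 8, these sets have size $i$ in $L$. Let $a=\delta\cap\bigcup_\xi a_\xi$. By
Lemma 9 $a$ is constructible, and by Lemma 8 it has an enumeration
$\la u_\nu\mid\nu<i\ra\in L$. It is closed under $f$.

A sequence from $a$ of length $<i$ in $L[g]$ belongs to $L[g_{<i}]$. Its range is
therefore contained in a constructible subset of $a$ of size $<i$, and so in some
$a_\xi$. Thus $a$ is a ${<}i$-closed suborder of $\TT$ in $L[g]$.

The restrictions to $a$ of the ordering and of $f$ are coded by subsets of $i$, via the
enumeration. By the chain condition there is $\gamma<i^+$ such that they belong to
$L[g']$ and $L[R][g']$ respectively, where $g'$ consists of $g_{<i}$ and the first
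$\gamma$ columns of $g_i$. Column $\gamma$ of $g_i$ is a function $c:i\to i$ which is
generic over $L[R][g']$ for $(i^{<i})^{L[g_{<i}]}$.

Define a descending sequence $\la t_\eta\mid\eta<i\ra$ in $a$. Let $t_0=u$. Let
$t_{\eta+1}=u_{c(\eta)}$ if $u_{c(\eta)}$ extends $t_\eta$, and $t_{\eta+1}=t_\eta$
otherwise. At limits take the first $u_\nu$ which is a lower bound. The rule which
computes $t_\eta$ from $c\res\eta$ lies in $L[g']$ and applies to every element of
$(i^{<i})^{L[g_{<i}]}$. So by the genericity of $c$, for each $\xi<i$ there is $\eta$
with $t_{\eta+1}=f(\xi,t_\eta)$. The whole sequence belongs to $L[g]$, so it has a lower
bound in $\TT$. This bound extends $u$ and lies in every $D_\xi$.
\end{pf}

\begin{claim}{Lemma 11} There is $H\subseteq\PP$, definable in $L[R^\#]$, such that
$H_{\le i}$ is $\PP_{\le i}$-generic over $L[R]$ for $i\in C$, and
$\pi_{ij}[H_{\le i}]\subseteq H_{\le j}$ for $i<j$ in $C$.
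\end{claim}
\begin{pf} We define $H_{\le j}$ by recursion on $j\in C$, making least choices in
$L[R^\#]$. For $j=\min C$ there are only countably many dense sets to meet.

If $j$ is a limit point of $C$, let $H_{\le j}$ be generated by the sets
$\pi_{ij}[H_{\le i}]$ for $i\in C\cap j$. It is a filter since the embeddings commute,
and it is generic by (I1). It extends the earlier choices since $\pi_{ij}$ fixes
$\PP_{<i}$ pointwise.

Suppose that $i<j$ are adjacent in $C$, and let $\pi=\pi_{ij}$. Lemma 10 applies to the
part of the iteration in the interval $(i,j]$. By (I2), the dense open subsets of this
forcing in $L[R][H_{\le i}]$ fall into countably many families, each of size $i$ in that
model. So in $\omega$ steps we obtain a generic $H_{<j}*H'_j$ over $L[R]$ which extends
$H_{\le i}$. We now alter $H'_j$, by a device of Woodin (see Cummings [10]). Let
\[
H_j(\pi(\gamma),\xi)=H_i(\gamma,\xi)\quad\text{for }\gamma<i^+,\ \xi<i,
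\]
and let $H_j$ agree with $H'_j$ elsewhere.

To see that $H_j$ is generic we need two facts. First, $\pi[i^+]$ is cofinal in $j^+$.
For each ordinal below $j^+$ has the form $t(\vec\alpha,j,\vec k)$, where $t$ is a Skolem
term, $\vec\alpha<j$ and $\vec k$ are indiscernibles above $j$. The supremum of the
values below $j^+$ of $t(\cdot,j,\vec k)$ on arguments below $j$ is less than $j^+$, and
is in the range of $\pi$. Second, $\pi\res\delta\in L$ for each $\delta<i^+$. For if
$d\in L$ maps $i$ onto $\delta$, then $\pi(d(\xi))=\pi(d)(\xi)$ for $\xi<i$.

Now a maximal antichain of $\QQ_j$ in $L[R][H_{<j}]$ has size $\le j$. So it involves
only columns below $\pi(\delta)$, for some $\delta<i^+$. In these columns the alteration
is confined to the constructible set $\pi[\delta]\times i$, of size $i$. The old values
on this set form a condition of $\QQ_j$, and so do the new values. Thus on these columns
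$H_j$ is the image of $H'_j$ under an automorphism belonging to $L[H_{<j}]$. Hence $H_j$
meets the antichain.

Finally $\pi$ lifts to an embedding $L[R][H_{<i}]\to L[R][H_{<j}]$. A condition
$q\subseteq H_i$ has size $<i$, so its image is $\pi[q]\subseteq H_j$. Therefore
$\pi[H_{\le i}]\subseteq H_{\le j}$.
\end{pf}

\begin{pf}[Proof of Theorem A] Take $H$ from Lemma 11, and let $M=L[H]$ and
$W=L[R,H]=M[R]$. The canonical wellordering of $W$ is amenable. By Lemma 7 it suffices to
show that $\Sat\fW$ exists and to find $K$ satisfying $(\dagger)$.

For $i\in C$ put $U_i=L[R][H_{\le i}]$, so that $W=\bigcup_iU_i$. For $i<j$ in $C$, the
map $\pi_{ij}$ lifts to $\pi:U_i\to U_j$, with critical point $i$. By Lemma 10, $U_i$ and
$U_j$ have the same $i$-sequences of ordinals. The usual argument for critical points
therefore shows that $i$ is inaccessible in $U_i$. It follows that
$W_i=U_i\cap V_i$ and that $\pi$ is the identity on $W_i$. If $x\in W_i$ then
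$\pi(x)=x\in L[R][H_{<j}]$, so $x\in L[R][H_{<i}]$ by elementarity. Thus
$\fW_i\in L[R][H_{<i}]$, and $\pi(\fW_i)=\fW_j$. So the $\fW_i$ form an elementary chain,
and the union of their satisfaction relations is $\Sat\fW$.

Let $K_i$ be column $0$ of $H_i$. Then $K_i\subseteq K_j$ for $i<j$; let
$K=\bigcup_iK_i$. Its initial segments lie in $M$. Suppose that $D\subseteq T$ is dense
and definable over $\fW$ with parameters in $W_i$. Then $D\cap M_i$ is dense in $T_i$ and
belongs to $L[R][H_{<i}]$. So it contains an initial segment of $K_i$. This proves
$(\dagger)$.
\end{pf}

\sect{D}{Adding $0^\#$ by Forcing.}

Now suppose that $W=L[X]$ contains $0^\#$, where $X\subseteq\ORD$. Covering is no longer
available, but generics over $L$ can be built inside $W$. Let $C$ be the class of Silver
indiscernibles for $L$, and let $\PP$ force with $T_\lambda=\lambda^{<\lambda}$ at each
inaccessible $\lambda$. We add $H$ and $K$ together, by a closed class forcing over $W$.

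Work in $W$. A condition in $\RR$ is a pair $(h,c)$ such that for some $i\in C$, called
its {\it height}:
\begin{itemize}
\item[(a)] $h$ is $\PP_{\le i}$-generic over $L$;
\item[(b)] $c\in L[h]$ is a function from $i$ to $i$ which is $T_i$-generic over
$L[h_{<i}]$.
\end{itemize}
Conditions are ordered by extension of both coordinates. There are conditions of height
$\min C$, since only countably many dense sets are involved.

Let $h_i:i\to i$ be the function added by $h$ at stage $i$. For functions $c,k$ with the
same domain write $\la c,k\ra$ for their pointwise G\"odel pair. Let $\RR'$ consist of
the triples $(h,c,k)$ such that $(h,c)\in\RR$ and $h_i=\la c,k\ra$, where $i$ is the
height. It is ordered by extension of all three coordinates.

\begin{claim}{Lemma 12} (a) In $\RR$ and in $\RR'$, each descending sequence of set
length has a lower bound.

(b) If $(h,c)\in\RR$ and $k\in L[h]$ is a sequence of ordinals, then there is
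$(h',c',k')\in\RR'$ of greater height such that $(h',c')\le(h,c)$ and $k'\supseteq k$.
\end{claim}
\begin{pf} (a) We may assume that the heights increase to a limit $\lambda\in C$. Let
$h_{<\lambda}$ be the union of the first coordinates. By (I1), each dense subset of
$\PP_{<\lambda}$ in $L$ has the form $\pi_{i\lambda}(D)$, where $i$ is one of the heights
and $D$ is dense in $\PP_{<i}$. It includes $D$, so $h_{<\lambda}$ is generic. The maps
$\pi_{i\lambda}$ lift to $L[h_{<i}]\to L[h_{<\lambda}]$. So in the same way each dense
subset of $T_\lambda$ in $L[h_{<\lambda}]$ includes a dense subset of $T_i$ in
$L[h_{<i}]$, for one of the heights $i$.

It follows that the union $c$ of the second coordinates is $T_\lambda$-generic over
$L[h_{<\lambda}]$. In the case of $\RR'$ so is $\la c,k\ra$, where $k$ is the union of
the third coordinates. To get a lower bound take $h_\lambda=c$ in the case of $\RR$, and
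$h_\lambda=\la c,k\ra$ in the case of $\RR'$.

(b) Let $i$ be the height and $j$ its successor in $C$. Suppose first that the length and
the values of $k$ are less than $i$, and pad $k$ with zeros to length $i$. The part of the
iteration in $(i,j]$ is ${\le}i$-closed in $L[h]$. By (I2) we can build a generic for it
over $L[h]$ in $\omega$ steps, starting from the condition which puts $\la c,k\ra$ at
stage $j$. This gives $h'$. Write $h'_j=\la c',k'\ra$. Then $c'$ is $T_j$-generic over
$L[h'_{<j}]$, so $(h',c',k')$ is as required.

By this special case and (a), each condition of $\RR$ has extensions of arbitrarily large
height. The general case follows.
\end{pf}

\begin{claim}{Lemma 13} Let $\Gamma$ be $\RR'$-generic over $\la W,X\ra$. Let $H$ and
$K$ be the unions of its first and third coordinates, and let $M=L[H]$. Then $(\dagger)$
holds. If $\Sat\la W,X\ra$ exists, then so does $\Sat\fW$.
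\end{claim}
\begin{pf} Being closed, $\RR$ and $\RR'$ add no sets, preserve ZFC and satisfy the
Definability and Truth Lemmas (Friedman [00]). Given $(h,c,k)\in\RR'$ and a dense open
subclass of $\RR$, we can extend $(h,c)$ into that class and then apply Lemma 12(b) to
get an extension of $(h,c,k)$. So the first two coordinates of $\Gamma$ generate an
$\RR$-generic filter.

As $0^\#\in W$, the structure $\fW$ is definable over $\la W,H\ra$. Let $D$ be a dense
subclass of $T$ definable over $\fW$, and let $\dot D$ be the corresponding $\RR$-name.
Choose a condition in $\Gamma$ whose first two coordinates force that $\dot D$ is dense,
and let $(h,c,k)$ be any extension of it. As $k\in L[h]$, there are
$(h^*,c^*)\le(h,c)$ and $r\in L[h^*]$ such that $r\supseteq k$ and $(h^*,c^*)$ forces
$r\in\dot D$. Apply Lemma 12(b) to $(h^*,c^*)$ and $r$. The result extends $(h,c,k)$, and
its third coordinate extends $r$. So by genericity some initial segment of $K$ lies in
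$D$. All initial segments of $K$ lie in $M$, by the definition of $\RR'$. This proves
$(\dagger)$.

Finally, the forcing relation of $\RR'$ for all sentences is definable from
$\Sat\la W,X\ra$. Together with $\Gamma$ it defines $\Sat\fW$.
\end{pf}

\begin{pf}[Proof of Theorem B] The class $\Sat\la W,X\ra$ is $W$-amenable. Use it to list
the definable dense subclasses of $\RR'$ in length $\ORD$, and to meet them one after
another by a descending sequence, taking least choices in the canonical wellordering of
$L[X]$. The proper initial segments of this sequence belong to $W$, so Lemma 12(a)
provides lower bounds at limit stages. The sequence generates a generic $\Gamma$. Now
apply Lemmas 13 and 7.
\end{pf}

\begin{pf}[Proof of Theorem C] As $W$ is countable, we can add a Cohen class $X$ of
ordinals over $W$. This adds no sets and gives $W=L[X]$. Then choose $\Gamma$ as in
Lemma 13. The classes definable over $\la W,X,\Gamma\ra$ form a model of G\"odel-Bernays
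class theory in which $(\dagger)$ holds. Lemma 4 holds in this model, and so does Lemma 5
for each finite $n$.

From outside, choose $\la\gamma_n\mid n<\omega\ra$ increasing and cofinal in the ordinals
of $W$. Choose $n$-positions $(s_n,z_n)$, each extending the previous one, such that
$(s_n,z_n)$ fulfils all tasks in $W_{\gamma_n}$ of level $\le n$. Let $Z=\bigcup_nz_n$.
The proof of Lemma 6 does not require $Z$ to be a class of the model. So $G$ is
$P$-generic over $\la M,H,P\ra$, $M[G]=W$, and $G$ is $W$-amenable.

It remains to show that $\la W,M,H,P,G\ra$ satisfies ZFC, for then its definable classes
form the required model. By amenability it suffices to prove Collection, as Separation
then follows by induction on formulas. Suppose that
$\forall\xi<\mu\,\exists y\,\vartheta(\xi,y)$ holds, where the parameters are given by
fixed names. Let $D_\xi$ consist of the conditions which force $\vartheta(\xi,\tau)$ for
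some name $\tau$, or else force $\neg\exists y\,\vartheta(\xi,y)$. These classes are dense
and are defined over $\la M,H,P\ra$ by a single formula $\phi(x,\xi)$.

The tasks $\phi(x,\xi)$, $\xi<\mu$, all have the same level, so they are all fulfilled by
one $(s_n,z_n)$. By Collection in $\fW$ there is $\beta$ such that each of them is settled
at $s_n$ by a proposition in $M_\beta$ true of $z_n$. The proof of Lemma 6 shows that these
propositions lie in $G\cap D_\xi$. By Collection in $\la M,H,P\ra$ there is a set of names
in $M$ containing a suitable $\tau$ for each $\xi<\mu$ and each $p\in D_\xi\cap M_\beta$
that has one. The values of these names have bounded rank, and they include a witness for
every $\xi<\mu$.
\end{pf}

\noindent{\bf Remarks.} (a) The forcing for the stable core is $\ORD$-cc, in the sense
that each definable dense class has a predense subset. No forcing as in Theorem B can have
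this property. For otherwise the usual argument would give an $\la M,P\ra$-definable CUB
class of Silver indiscernibles, and its first $\omega$ elements would put $0^\#$ into $M$.

(b) Two questions of definability are not settled here. We do not know whether in
Theorem B, for $X=0^\#$, the classes $M,P,G$ can be chosen definable over $L[0^\#]$; our
proof uses either satisfaction for that model or a construction from outside it. And
Friedman [95] considers a stronger notion of strict genericity, which asks that $G$ be
definable from $R$ and an $M$-amenable predicate. We do not know whether Theorem A holds
for that notion.

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Anderson [08] Reals $n$-generic relative to some perfect tree, {\it J. Symbolic Logic} 73.

Beller-Jensen-Welch [82] {\it Coding the Universe}, Cambridge University Press.

Cummings [10] Iterated forcing and elementary embeddings, in {\it Handbook of Set Theory},
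Springer.

Dowd [22] Request for references, FOM mailing list, 24 November 2022.

Friedman, S. D. [94] The Genericity Conjecture, {\it J. Symbolic Logic} 59, 606--614.

Friedman, S. D. [95] Strict genericity, arXiv:math/9509207.

Friedman, S. D. [00] {\it Fine Structure and Class Forcing}, de Gruyter.

Friedman, S. D. [10] Constructibility and class forcing, in {\it Handbook of Set Theory},
Springer, 557--604.

Friedman, S. D. [12] The stable core, {\it Bull. Symbolic Logic} 18.

Friedman-Gitman-M\"uller [19] Structural properties of the stable core, arXiv:1910.02265.

Holy-Krapf-L\"ucke-Njegomir-Schlicht [16] Class forcing, the forcing theorem and Boolean
completions, {\it J. Symbolic Logic} 81.

Magidor [90] Representing sets of ordinals as countable unions of sets in the core model,
{\it Trans. Amer. Math. Soc.} 317, 91--126.

Mitchell [10] The covering lemma, in {\it Handbook of Set Theory}, Springer.

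Shore-Slaman [99] Defining the Turing jump, {\it Math. Res. Lett.} 6.

Stanley, M. C. [97] A non-generic real incompatible with $0^\#$,
{\it Ann. Pure Appl. Logic} 85, 157--192.

Stanley, M. C. [98] Invisible genericity and $0^\#$, {\it J. Symbolic Logic} 63.

Stanley, M. C. [03] Outer models and genericity, {\it J. Symbolic Logic} 68.

Steel [78] Forcing with tagged trees, {\it Ann. Math. Logic} 15.

\endgroup
\end{document}
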